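\documentclass[11pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\dd}{{\rm d}}

\begin{document}

\title{A Sharp Universal Temperature Threshold\\ for Self-Gravitating Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heat supports a body against gravity, but it also adds to its weight. Numerical equilibria of ideal gases show that the weight prevails above some temperature. One may ask whether other matter can do better, and whether an overheated body really collapses. Here we prove that $N$ particles in equilibrium in a sphere of radius $R$ have a Tolman temperature of at most $\theta Rc^4/GNk$, for every equation of state with $nkT\le P\le\rho c^2/3$. The constant $\theta<1/17$ is optimal and is attained only by the equation of state of the massless Boltzmann gas. We also obtain the optimal threshold for stiffer matter, and a threshold for rotating bodies of any shape. Finally, we show from the time-dependent Einstein equations that a confined sphere, initially most compact at its edge, collapses if its mean local temperature reaches $Rc^4/3GNk$. For as long as the solution exists, the rate of its central clock is bounded by a decaying exponential.
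\end{abstract}

Thermal energy acts on a self-gravitating body in two opposite ways. It supplies the pressure that holds the body up and, being energy, it has weight \cite{Tolman}. Roupas \cite{Roupas2020} argued that the second effect must win. For $N$ particles of mass $m$ in a sphere of radius $R$, with $M_{\rm rest}=Nm$, he estimated that this happens at
\begin{equation}\label{eq:estimate}
kT_{\rm c}\simeq mc^2\,\frac{Rc^2}{GM_{\rm rest}}=\frac{Rc^4}{GN}.
\end{equation}
He also suggested that the phenomenon persists for any equation of state \cite{Roupas2019}. We address three questions that this raises. What is the exact threshold when the equation of state is unknown? Does a threshold survive deformation and rotation? Does sufficiently hot matter actually collapse?

A simple estimate indicates why the answers should be universal. A gas has energy at least $3kT$ per particle, so that its mass is at least $3NkT/c^2$. This mass must be less than $Rc^2/2G$, which gives $NkT<Rc^4/6G$. The particle mass has dropped out, as it does in (\ref{eq:estimate}). The estimate ignores the balance of forces, however, and we shall find that equilibrium is lost at about one third of this temperature.

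So far the threshold has been found numerically, one equation of state at a time. This has been done for the classical ideal gas \cite{Roupas2015,Roupas2019,AlbertiChavanis,Chavanis2020}, the Fermi gas \cite{RoupasChavanis} and black-body radiation \cite{SWZ,Chavanis2008}. In particular, Chavanis \cite{Chavanis2020} found $Rc^4/GNkT_{\rm c}\simeq17.8$ for the ultrarelativistic Boltzmann gas. The known bounds that hold for general matter concern other quantities, such as the compactness \cite{Buchdahl,Bondi,Andreasson2008,KS}, the pressure \cite{SimmondsVisser}, the entropy \cite{ABV}, or the Hawking temperature of a black hole inside a shell \cite{AndreassonRiojas}.

We assume no equation of state. We require only that the pressure $P$, the total mass density $\rho$, the number density $n$ and the local temperature $T$ of a perfect fluid obey
\begin{equation}\label{eq:matter}
0\le nkT\le P\le\gamma\rho c^2
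\end{equation}
for some constant $0<\gamma\le1$. With $\gamma=1/3$ this holds for any mixture of Boltzmann and Fermi gases, of any masses and degeneracy, together with radiation whose quanta are not counted in $n$.\footnote{A particle contributes at most one third of its energy to the product of pressure and volume. A fermionic mode with Boltzmann factor $f$ contributes $\ln(1+f)$ to $P/kT$ and $f/(1+f)\le\ln(1+f)$ to $n$, per unit volume.} With $\gamma=1$ the upper inequality is the dominant energy condition, and repulsive interactions are allowed. The composition may vary with position, and the density need be neither continuous nor monotonic.

From now on $G=c=k=1$. We write a spherically symmetric metric as
\begin{equation}\label{eq:metric}
\dd s^2=-V^2\dd t^2+\frac{\dd r^2}{X^2}+r^2\dd\Omega^2,
\qquad X=\sqrt{1-\frac{2\mu}{r}}>0,\qquad V=Xe^{\sigma},
\end{equation}
where $\mu$ is the mass-energy within radius $r$, $M=\mu(R)$ and $\sigma(R)=0$. Consider first a static sphere with a regular centre, bounded density and $P(0)>0$. We set
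\begin{equation}
u=\frac{\mu}{r},\qquad q=4\pi r^2\rho,\qquad w=4\pi r^2P,\qquad a=\frac{u+w}{1-2u},
\end{equation}
and denote $\dd/\dd\ln r$ by a prime. The Einstein equations and the equation of hydrostatic equilibrium are
\begin{equation}\label{eq:TOV}
u'=q-u,\qquad w'=2w-(q+w)a,\qquad \sigma'=\frac{q+w}{X^2},\qquad V'=aV.
\end{equation}
In thermal equilibrium the Tolman temperature $\tilde T=TV$ is constant.

Let $\beta=1+1/\gamma$. The regular solutions with $P=\gamma\rho$ differ only by a rescaling of $r$. They therefore trace a single curve $(u_0,w_0)$, which we call the reference orbit. It is the solution of
\begin{equation}\label{eq:ref}
u'=(\beta-1)w-u,\qquad w'=w(2-\beta a)
\end{equation}
that leaves the origin with $w/u\to3\gamma$. It defines two pure numbers,
\begin{equation}\label{eq:theta}
\theta_\gamma=\max\frac{u_0+w_0}{\beta+2},\qquad
\hat\theta_\gamma=\max\frac{u_0+w_0}{(\beta+2)\sqrt{1-2u_0}}.
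\end{equation}
Our main result is that this one orbit sets the threshold for all matter of the class (\ref{eq:matter}).

\medskip
\noindent\textbf{(I)} \emph{Every spherical thermal equilibrium that obeys (\ref{eq:matter}) satisfies}
\begin{equation}\label{eq:main}
N\tilde T\le\theta_\gamma R,\qquad NT(R)\le\hat\theta_\gamma R .
\end{equation}
\emph{Both constants are attained, and equality in the first bound requires $nT=P=\gamma\rho$ almost everywhere. For $\gamma=1/3$,}
\begin{equation}\label{eq:numbers}
\frac1{21}<\theta_{1/3}<\frac1{17},\qquad \hat\theta_{1/3}<\frac1{11}.
\end{equation}

The proof uses the $(u,w)$ plane of Bondi \cite{Bondi} together with a third variable, which measures the heat enclosed within radius $r$,
\begin{equation}\label{eq:Ydef}
Y(r)=\frac{1}{rV(r)}\int_0^r we^{\sigma}\dd r .
\end{equation}
The proper volume element is $\dd\mathcal V=4\pi r^2\dd r/X$, so that $we^\sigma\dd r=PV\dd\mathcal V$. Since $nT\le P$ and $V(R)=X(R)$, we have
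\begin{equation}\label{eq:NT}
N\tilde T=\int nTV\,\dd\mathcal V\le R\,X(R)Y(R),\qquad NT(R)\le R\,Y(R).
\end{equation}
We must therefore bound $XY$ and $Y$. Equations (\ref{eq:TOV}) give Tolman's mass formula, $\dd[re^\sigma(u+w)]/\dd r=e^\sigma(q+3w)$. Because $q\ge(\beta-1)w$, it follows that
\begin{equation}\label{eq:Komar}
Y\le\frac{u+w}{(\beta+2)X},
\end{equation}
with equality exactly when $P=\gamma\rho$ almost everywhere inside $r$. The right-hand side increases with $u$ and with $w$. We call its value on the reference orbit $Y_0$, so that (\ref{eq:theta}) are the maxima of $X_0Y_0$ and $Y_0$.

Inequality (\ref{eq:Komar}) alone is not enough, because a dense layer can raise $u+w$ above every value it takes on the reference orbit. We need also the following consequences of (\ref{eq:TOV}) and (\ref{eq:Ydef}):
\begin{align}
u'&\ge(\beta-1)w-u, \label{eq:du}\\
Xw'&\le Xw(2-\beta a)=w\left(2X-\beta\,\frac{u+w}{X}\right), \label{eq:dw}\\
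XY'&=w-Y\,\frac{1-u+w}{X}. \label{eq:dY}
\end{align}
The right-hand sides of (\ref{eq:dw}) and (\ref{eq:dY}) are nonincreasing in $u$. For the latter, the $u$-derivative of $(1-u+w)/X$ is $(u+w)/X^3$. The right-hand side of (\ref{eq:dY}) also decreases with $Y$. Thus extra mass makes the pressure fall faster and the heat accumulate more slowly. We turn this into a proof in four steps.

\emph{First, we determine the shape of the reference orbit.} On it put $a_*=2/\beta\le1$, $h=\beta w/X^2$ and $B=h-a$. Then (\ref{eq:ref}) gives
\begin{equation}\label{eq:shape}
\begin{gathered}
u'=X^2B,\qquad w'=X^2h(a_*-a),\\
B'=(\beta-1)h(a_*-a)+B(2B-1),\qquad a'=A+aB,\\
Y_0'=\frac{XA}{\beta+2},\qquad\text{where}\quad A=(1+a_*)B+a(a_*-a).
\end{gathered}
\end{equation}
The only fixed point with $u>0$ has $h=a=a_*$. There the linearization of (\ref{eq:ref}) has trace $-(1+a_*)$ and determinant $2+4a_*-2a_*^2$. Its discriminant $9a_*^2-14a_*-7$ is negative. The fixed point is therefore a focus, and it cannot be approached with $u$ monotonic.

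Near the centre $a<a_*$ and $B>0$. While $a\le a_*$ we have $B'\ge-B$, so that $B$ stays positive and both $u$ and $w$ increase. They remain bounded, with $X^2\ge1/(1+2a_*)$. If this continued for ever the orbit would converge monotonically to the focus. Hence $a$ reaches $a_*$ at a point $(u_1,w_1)$, where $B>0$ and $A>0$. We call this part of the orbit the rising arc.

Beyond this point, the conditions $a\ge a_*$ and $A\ge0$ imply $a'>0$, and they imply $B>0$ once $a>a_*$. So $a$, $u$ and $Y_0$ increase and $w$ decreases until $A$ first vanishes. Suppose that it never does. Since $h>B>0$,
\begin{equation}
\frac{\dd w}{\dd u}=-\frac hB(a-a_*)\le a_*-\frac{u}{1-2u}.
\end{equation}
The integral of the last term diverges at $u=1/2$, whereas $w>0$. Thus $u$ stays away from $1/2$ and the orbit converges to a fixed point with $u>0$ and $a>a_*$, which does not exist. Hence $A$ vanishes at a point $(u_2,w_2)$, where $w'<0$ and $B>0$. We call the part between the two points the falling arc.

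\emph{Second, we show that $w\le w_1$ in every equilibrium.} This step is in essence Bondi's argument \cite{Bondi}. Write the rising arc as $w=\Psi(u)$ and set $\Psi=w_1$ for $u\ge u_1$. The function $\Psi$ is nondecreasing and continuously differentiable. Wherever $w>\Psi(u)$, inequalities (\ref{eq:du}) and (\ref{eq:dw}) give
\begin{equation}
\left(\ln\frac{w}{\Psi(u)}\right)'\le
2-\beta\,\frac{u+\Psi}{1-2u}-\frac{1}{\Psi}\frac{\dd\Psi}{\dd u}\big[(\beta-1)\Psi-u\big]\le0 .
\end{equation}
Indeed, the middle expression vanishes for $u\le u_1$ by (\ref{eq:ref}) and is negative for $u>u_1$. At the centre, $\rho\ge P/\gamma$ and the continuity of $P$ give $\limsup w/u\le3\gamma$, that is $\limsup w/\Psi(u)\le1$. The ratio $w/\Psi(u)$ cannot grow while it exceeds $1$, and so $w\le\Psi(u)\le w_1$ everywhere.

\emph{Third, we compare the two spheres at equal values of $w$.} Write the falling arc as $u_0=U(w)$, $Y_0=\Phi(w)$ for $w_2\le w\le w_1$, and extend $U$ and $\Phi$ as constants to $0\le w\le w_2$. The function $\Phi$ is continuous, positive and nonincreasing. It is continuously differentiable for $w<w_1$, because $Y_0'=0$ at $w_2$. We claim that in every equilibrium
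\begin{equation}\label{eq:barrier}
Y\le\Phi(w).
\end{equation}
This holds near the centre, where $Y\to0$. It is therefore enough to show that $Y-\Phi(w)$ is nonincreasing wherever it is positive.

At such a point $u>U(w)$, for otherwise (\ref{eq:Komar}) would give $Y\le\Phi(w)$. The case $w=w_1$ cannot occur. In that case $a>a_*$, so that $w$ would be strictly decreasing nearby and would exceed $w_1$ at slightly smaller radii. If $w_2\le w<w_1$, we write
\begin{equation}
X\big(Y-\Phi(w)\big)'=XY'+\left|\frac{\dd\Phi}{\dd w}\right|Xw'
\end{equation}
and insert (\ref{eq:dw}) and (\ref{eq:dY}). The resulting upper bound can only increase if we lower $u$ to $U(w)$ and $Y$ to $\Phi(w)$. It then takes its value on the reference orbit, which is zero. Finally, if $w<w_2$, then $\Phi$ is constant and
\begin{equation}
XY'\le w-\Phi(w_2)\,\frac{1-u_2+w}{\sqrt{1-2u_2}} .
\end{equation}
The right-hand side is affine in $w$. It is negative at $w=0$ and vanishes at $w=w_2$, so it is negative in between. This proves (\ref{eq:barrier}).

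It follows at once that $Y\le\Phi(w_2)$. For the product $XY$ there are two cases. If $u>U(w)$, then (\ref{eq:barrier}) gives $XY<\sqrt{1-2U(w)}\,\Phi(w)$. If $u\le U(w)$, then (\ref{eq:Komar}) gives $XY\le(U(w)+w)/(\beta+2)$. In both cases $XY$ is at most the value of $X_0Y_0$ at some point of the falling arc. Applied to the reference orbit itself, these bounds show that the maxima (\ref{eq:theta}) exist and lie on that arc. With (\ref{eq:NT}) they give (\ref{eq:main}).

Equality in the bound on $\tilde T$ excludes the first case, and requires equality in (\ref{eq:NT}) and (\ref{eq:Komar}). Hence $nT=P=\gamma\rho$. Conversely, a sphere of such matter attains either bound when its wall is placed at the corresponding maximum.

\emph{Fourth, we estimate the constants for $\gamma=1/3$.} Now $a_*=1/2$, $6Y_0=aX$, $X^{-2}=1+2a-h/2$, and (\ref{eq:shape}) becomes
\begin{equation}
a'=h\left(\tfrac32+a\right)-a(1+2a),\qquad h'=h(2-6a+2h).
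\end{equation}
At the end of the rising arc $h>a=1/2$, so that $6X_0Y_0>2/7$ and $\theta_{1/3}>1/21$. On both arcs $a'>0$, and we may write $h=2a-\eta(a)$. Then
\begin{equation}\label{eq:eta}
D[\eta]\equiv\left[2a-\left(\tfrac32+a\right)\eta\right]\frac{\dd\eta}{\dd a}+\eta+2\eta^2-4a^2=0,
\end{equation}
where the square bracket equals $a'$. Expansion at the regular centre gives $\eta=\frac45a^2+\frac{48}{175}a^3+O(a^4)$. Hence $\eta$ starts above the polynomial $\eta_1=\frac45a^2+\frac23a^4$, for which
\begin{equation}
D[\eta_1]=-a^3\left(\tfrac{48}{25}-6a+\tfrac{24}{5}a^2\right)-\tfrac83a^7-\tfrac43a^4\eta_1<0,
\end{equation}
the quadratic having no real root. At a first point of contact we would have $\dd\eta/\dd a>\dd\eta_1/\dd a$, which is impossible. Therefore, on both arcs,
\begin{equation}\label{eq:hbound}
\frac ha<2-\frac45a-\frac23a^3 .
\end{equation}
At the maximum of $6X_0Y_0=aX^2$ the derivative $X^2[h(\frac32-a)-a]$ vanishes. Thus $(\frac32-a)(2-\frac45a-\frac23a^3)>1$. Both factors are positive and decreasing, and their product is below $1$ at $a=0.689$. So $a<0.689$, and
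\begin{equation}
6\theta_{1/3}=\frac{a(3-2a)}{3+3a-4a^2}<\frac6{17},
\end{equation}
because this inequality is equivalent to $10a^2-33a+18>0$, which holds for $a<0.689$. At the maximum of $Y_0$ we have $A=0$, that is $h=\frac23a(1+a)$. Then (\ref{eq:hbound}) gives $a<3/4$, and $36\hat\theta_{1/3}^{\,2}=a^2/(1+\frac53a-\frac13a^2)<3/11$. This completes the proof of (I).

For $\gamma=1/3$ the extremal matter is the massless Boltzmann gas. The value computed in \cite{Chavanis2020} is therefore the universal constant, $\theta_{1/3}\simeq1/17.8$. Neither rest mass, nor degeneracy, nor radiation, nor any layering of the composition allows a higher temperature.

We can now give (\ref{eq:estimate}) an exact form. Let $T_{\rm c}$ be the supremum of $\tilde T$ over the equilibria of the classical ideal gas with given $N$, $m$ and $R$. In ordinary units,
\begin{equation}\label{eq:Tc}
kT_{\rm c}\le\theta_{1/3}\,mc^2\frac{Rc^2}{GM_{\rm rest}},
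\end{equation}
and the ratio of the two sides tends to $1$ as $GM_{\rm rest}/Rc^2\to0$. To see the latter, recall that this gas has $P=nT$ and $\rho/P=3+bK_1(b)/K_2(b)$, with $b=m/T$ and $K_\nu$ the modified Bessel functions \cite{Roupas2015}. Keep $R$ and $P(0)$ at their values for the extremal sphere and let $b(0)\to0$. The solution depends continuously on $b(0)$ and tends to the extremal one, so that $N\tilde T/R\to\theta_{1/3}$. Meanwhile $Nm/R=[b(0)/V(0)]\,N\tilde T/R$ passes through all sufficiently small positive values.

We turn to the second question. For a body of arbitrary shape the role of the radius is played by the capacity of a surface $S$ that encloses it,
\begin{equation}
\mathcal C=\frac1{4\pi}\oint_S|\nabla\phi|\,\dd S .
\end{equation}
Here $\phi$ is harmonic outside $S$, equals $1$ on $S$ and vanishes at infinity. For a round sphere in flat space $\mathcal C$ is the radius.

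Consider a stationary, asymptotically flat spacetime with a complete maximal slice that has one end and no inner boundary. Let the lapse $\alpha$ of the stationary Killing vector $\xi$ be positive, with $\alpha-1=O(1/r)$ and $\nabla\alpha=O(1/r^2)$. Thermal equilibrium means that the four-velocity of the fluid is $(T/\tilde T)(\xi+\omega\psi)$. Here $\tilde T$ and $\omega$ are constants and $\psi$ is a rotational Killing vector tangent to the slice. If there is no such vector, $\omega=0$.

\medskip
\noindent\textbf{(II)} \emph{Let the fluid obey (\ref{eq:matter}), and let all other matter, including any walls, obey the strong energy condition. Then for every smooth surface $S$ that bounds a compact region of the slice containing the fluid,}
\begin{equation}\label{eq:capacity}
N\tilde T<\frac{\gamma}{1+3\gamma}\,\mathcal C .
\end{equation}

To prove this we express the active mass as a surface integral, as was done for entropy bounds in \cite{ABV}. The flow of $\xi$ preserves maximality, so that
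\begin{equation}
\Delta\alpha=\alpha\left(K_{ij}K^{ij}+R_{\perp\perp}\right)\ge0,
\end{equation}
where $K_{ij}$ is the extrinsic curvature and $R_{\perp\perp}$ is the normal component of the Ricci tensor. Let $\Gamma$ be the Lorentz factor of the fluid relative to the slice. Then $\Gamma\tilde T=\alpha T$, and inside the fluid
\begin{equation}
R_{\perp\perp}=4\pi\left[2(\rho+P)\Gamma^2+P-\rho\right]\ge4\pi(\rho+3P)\ge4\pi(\beta+2)\,nT .
\end{equation}
Since $N=\int n\Gamma\,\dd\mathcal V$, we have $N\tilde T=\int\alpha nT\,\dd\mathcal V$. Gauss's theorem gives
\begin{equation}
4\pi(\beta+2)N\tilde T\le\oint_S\partial_\nu\alpha\,\dd S,
\end{equation}
with $\nu$ the outward normal. Outside $S$ we apply Green's identity to $\phi$ and $\alpha-1$. The term at infinity vanishes and $\partial_\nu\phi=-|\nabla\phi|$ on $S$, so that
\begin{equation}
\oint_S\partial_\nu\alpha\,\dd S=\oint_S(1-\alpha)|\nabla\phi|\,\dd S-\int_{\rm outside}\phi\,\Delta\alpha\,\dd\mathcal V<4\pi\mathcal C .
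\end{equation}
This proves (II).

The bound can be expressed through the geometry of $S$ alone. Suppose that the weak energy condition also holds, so that the slice has nonnegative scalar curvature. Let $S$ be connected, and let its exterior be diffeomorphic to the complement of a bounded domain in $\mathbb R^3$. Under these conditions Bray and Miao \cite[Theorem 1]{BrayMiao} proved that
\begin{equation}
\mathcal C\le\sqrt{\frac{|S|}{16\pi}}\left(1+\sqrt{\frac1{16\pi}\oint_SH^2\dd S}\,\right),
\end{equation}
where $|S|$ is the area and $H$ is the sum of the principal curvatures. For $\gamma=1/3$, one sixth of this quantity bounds $N\tilde T$ at any rate of rotation.

We come to the third question. The absence of equilibria does not by itself imply collapse, since a confined gas might oscillate for ever. We therefore let the metric (\ref{eq:metric}) depend on $t$, and let no energy cross the wall $r=R$. Then $M$ is constant and $t$ is the time of a distant observer. For a fluid with radial velocity $v$ and $\Gamma^2=1/(1-v^2)$ we now set
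\begin{equation}
(q,\,j,\,w,\,p)=4\pi r^2\left((\rho+Pv^2)\Gamma^2,\ (\rho+P)v\Gamma^2,\ (P+\rho v^2)\Gamma^2,\ P\right).
\end{equation}
These are $4\pi r^2$ times the energy density, the energy flux, and the radial and tangential pressures. If $0\le P\le\rho/3$, then
\begin{equation}\label{eq:energy}
w\ge0,\qquad w+2p\le q,\qquad 2|j|\le q+w,\qquad 0\le p\le w .
\end{equation}
We consider solutions with a regular centre for which the energy density and $1/X$ are bounded on compact intervals of $t$. The outward motion is measured by
\begin{equation}
I(t)=\int_0^R\frac{rj}{X^2}\,\dd r .
\end{equation}

\medskip
\noindent\textbf{(III)} \emph{Let $0\le P\le\rho/3$ and $2M/R>(117-3\sqrt{21})/125\simeq0.826$. Put $z=\max\{(1-2M/R)^{1/3},\,1/2\}$ and $\varepsilon=1-6z^2+5z^3$. Then $\varepsilon>0$ and, for as long as the solution exists,}
\begin{equation}\label{eq:lapse}
V(t,0)\le\exp\left(\frac{2I(0)}{R^2}-\frac{\varepsilon t}{R}\right),\qquad
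\min_r\left(1-\frac{2\mu}{r}\right)\le\frac{2MR}{\varepsilon Rt-2I(0)},
\end{equation}
\emph{the latter once the denominator is positive. The condition on $M$ holds in particular if at $t=0$ we have $nT\le P$, the ratio $\mu/r$ is largest at the wall, and the local temperature averaged over the particles satisfies}
\begin{equation}\label{eq:hot}
N\bar T\ge R/3 .
\end{equation}

We use a virial identity, of the kind derived for general matter in \cite{Calogero}. The Einstein equations give $\partial_r\mu=q$ and $\partial_r\sigma=(q+w)/(r-2\mu)$. The conservation of radial momentum reads
\begin{equation}\label{eq:momentum}
\partial_t\!\left(\frac{j}{X^2}\right)+\partial_r\left(we^\sigma\right)=\frac{2pe^\sigma-\mu\,\partial_re^\sigma}{r}.
\end{equation}
We multiply by $r$ and integrate by parts, using $\int_0^R\mu\,\partial_re^\sigma\dd r=M-\int_0^Rqe^\sigma\dd r$. This gives\footnote{Shocks are allowed. If (\ref{eq:momentum}) holds weakly, we test it with $r\chi(r)$, where $\chi$ decreases from $1$ to $0$ next to the wall. The wall term becomes $\int r(\partial_r\chi)we^\sigma\dd r\le0$, and the inequalities below hold in integrated form for almost every $t$.}
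\begin{equation}\label{eq:virial}
\frac{\dd I}{\dd t}=L(R)-M-Rw(R),\qquad L(r)=e^{-\sigma(r)}\int_0^r(q+w+2p)\,e^\sigma\dd r .
\end{equation}
The static case of this identity is the starting point of Andr\'easson's compactness bound \cite{Andreasson2008}. As in that work we bound $L$ in terms of $M$, and we note that this needs only the constraints at one instant.

Let $\ell=L/(R-2\mu)$. Since $r-2\mu\le R-2\mu$, we have $\partial_rL\le q+w+2p-(q+w)\ell$. Hence
\begin{equation}\label{eq:ell}
(R-2\mu)\,\partial_r\ell\le q+w+2p+(q-w)\ell\le q\,\max\left\{2+\tfrac23\ell,\ 1+\ell\right\}.
\end{equation}
For $w\ge q/3$ the last step follows from $w+2p\le q$. For $0\le w\le q/3$ it follows from $p\le w$, because $q+3w+(q-w)\ell$ is affine in $w$ and is largest at an end point.

Now $q=\partial_r\mu$ and $\ell(0)=0$. So $\ell$ is bounded by the solution of the corresponding equality, which depends on $\mu$ alone. With $\zeta=(1-2\mu/R)^{1/3}$, this solution is $3(\zeta^{-1}-1)$ for $\zeta\ge1/2$ and $\sqrt2\,\zeta^{-3/2}-1$ for $\zeta\le1/2$. At the wall $M=R(1-\zeta^3)/2$, and
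\begin{equation}
\frac{L(R)}{R}\le
\begin{cases}
3(\zeta^2-\zeta^3), & \zeta\ge1/2,\\
\sqrt2\,\zeta^{3/2}-\zeta^3\le3/8, & \zeta\le1/2 .
\end{cases}
\end{equation}
In both cases $M-L(R)\ge\varepsilon R/2$. The number $\varepsilon=(1-z)(1+z-5z^2)$ is positive when $z<(1+\sqrt{21})/10$, which is the stated condition on $M$. Therefore
\begin{equation}\label{eq:Ibound}
-I(t)\ge\tfrac12\varepsilon Rt-I(0).
\end{equation}
On the other hand $2|j|\le q+w\le2q$, so that
\begin{equation}\label{eq:Iupper}
|I|\le\frac12\int_0^Rr^2\,\partial_r\sigma\,\dd r\le\frac{R^2}{2}\ln\frac{1}{V(t,0)},
\qquad |I|\le\frac{MR}{\min_rX^2}.
\end{equation}
Together, (\ref{eq:Ibound}) and (\ref{eq:Iupper}) give (\ref{eq:lapse}).

For the last assertion, the energy density is at least $3nT\Gamma$ and $X$ is smallest at the wall. Therefore
\begin{equation}\label{eq:MT}
M=\int\frac{q}{4\pi r^2}\,X\,\dd\mathcal V\ge3X(R)\int nT\Gamma\,\dd\mathcal V=3X(R)\,N\bar T .
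\end{equation}
With (\ref{eq:hot}) this gives $1-X(R)^2\ge2X(R)$, that is $2M/R\ge2\sqrt2-2\simeq0.828$. This proves (III).

Such initial states exist for any $N$, $R$ and $\bar T$. Take an ideal gas at rest, at uniform temperature, with $\mu/r=(M/R)\min\{1,4r^2/R^2\}$. Its proper energy $\int\dd\mu/X$ takes every positive value as $M$ runs from $0$ to $R/2$.

The argument also applies to anisotropic matter, such as a collisionless gas, which obeys only the first three conditions of (\ref{eq:energy}). The right-hand side of (\ref{eq:ell}) is then $q(2+\ell)$. This gives $L(R)\le2RX(1-X)$, with $X$ evaluated at the wall. The bound on $V(t,0)$ follows with $\varepsilon=(1-X)(1-3X)$, which is positive for $2M/R>8/9$. Thus the Buchdahl value, known as a limit on equilibria \cite{Buchdahl,Andreasson2008}, is also a criterion for the collapse of confined matter in any state of motion. For this class of matter the criterion is optimal, since static shells come arbitrarily close to it \cite{Andreasson2007}.

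The bound (\ref{eq:lapse}) has a direct meaning. The proper time $\int V(t,0)\,\dd t$ at the centre never exceeds $(R/\varepsilon)e^{2I(0)/R^2}$. For a sphere as in (III) that starts from rest with $N\bar T\ge R/2$, inequality (\ref{eq:MT}) gives $\varepsilon=1/8$, and this time is at most $8R$. The solution may break down at a finite $t$, a possibility that we do not analyse. If it exists for all $t$, it contains every event after the initial time that can signal to the wall. The central world line then either ends within a finite proper time or continues behind an event horizon. Theorems that establish the full black hole geometry are known for specially prepared infalling collisionless matter \cite{AKR}. Our conclusion is weaker, but it places no condition on the initial velocities.

Result (I) applies directly to stellar cores, since it needs no box. Matter outside the radius $R$ that obeys the null energy condition only makes $\sigma(R)$ negative, and so lowers $\tilde T$. Nor does the first bound in (\ref{eq:main}) need a uniform Tolman temperature. By (\ref{eq:NT}) it holds in any hydrostatic equilibrium, with $\tilde T$ the average of $TV$ over the particles. A core of $1.7\times10^{57}$ nucleons within $20\,{\rm km}$ that obeys (\ref{eq:matter}) with $\gamma=1/3$ must have $k\tilde T<0.53\,{\rm GeV}$. This ceiling depends on the number of particles and not on their mass. Deconfinement into three quarks per nucleon lowers it only by a factor of three, however light the quarks are. A particular equation of state may of course lose equilibrium below the ceiling.

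We have shown that the temperature threshold set by the weight of heat is not a peculiarity of the ideal gas. In spherical symmetry its optimal value is fixed by a single orbit of a plane system, and no change of shape or rotation removes it. We do not claim that the constant in (II) or the fluid constants in (III) are optimal, and the fate of states that lie between the loss of equilibrium and the criterion of (III) remains open. Beyond that criterion, no thermal pressure can hold the body up.

\end{document}
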